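# Exact aging law and its breakdown in an infinite-range Hamiltonian system of coupled rotators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aging in the Hamiltonian system of $N$ fully coupled rotators has so far been known only from simulations. We prove, from the equations of motion, that it occurs in the unmagnetized water-bag state at every energy $U>7/12$. For large waiting times $t_w$, and as long as $t+t_w\le N^{1/5-\delta}$, the two-time autocorrelation function of the magnetization is $\cos(\omega t)\,(1+t/t_w)^{-1/2}$, with $\omega^2=6U-7/2$. The exponent $1/5$ marks a true crossover. Beyond it the state remains quasistationary at least up to $N^{5/14-\delta}$, but the relaxation time given by the initial decay is at most $N^{1/11+o(1)}t_w^{6/11}$ instead of $t_w$. At $U=7/12$ a different scaling function holds, up to $N^{1/7-\delta}$. No thermal bath, added noise or closure assumption is used.

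---

Equilibrium statistical mechanics describes systems that have forgotten how and when they were prepared. Whether an isolated system forgets, and how fast, is a question about its Hamiltonian dynamics. In glasses the failure to forget takes the form of *aging*: the older the sample, the more slowly its correlations decay [1]. The solvable models of this phenomenon usually rely on a thermal bath or on a stochastic rule. It is therefore natural to ask whether an aging law can be deduced from Hamilton's equations alone.

Systems with long-range interactions are good candidates, because they stay out of equilibrium for times that diverge with their size. We consider $N$ rotators with Hamiltonian [2]

$$
\mathcal H=\frac12\sum_j p_j^2+\frac1{2N}\sum_{j,k}\bigl[1-\cos(\theta_j-\theta_k)\bigr].\tag{1}
$$

In terms of the magnetization $M=N^{-1}\sum_je^{i\theta_j}$, every rotator obeys

$$
\dot\theta=p,\qquad \dot p=E(\theta,t)\equiv\operatorname{Im}\bigl(M(t)e^{-i\theta}\bigr).\tag{2}
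$$

The long-lived quasistationary states of this model are associated with stable solutions of the Vlasov equation [3].

Montemurro, Tamarit and Anteneodo [4] discovered aging in this system numerically. They worked at energy per particle $U=0.69$, with aligned angles and uniformly distributed momenta. The autocorrelation of the phase-space vector collapsed onto a $q$-exponential function of $t/t_w^\beta$, with $\beta\approx0.90$ and tail exponent $\lambda\approx0.74$. Pluchino, Latora and Rapisarda [5] found aging in the momenta alone, with different exponents. For the *unmagnetized* water-bag, whose angles are also uniform, they left the question open, and later reported that aging had not been found there [6].

To our knowledge, none of the rigorous results on such systems establishes aging. The Vlasov limit and its Gaussian fluctuations hold at fixed times [7]. A class of stable homogeneous states is known to survive up to times $N^{1/8}$ [8], and collisional corrections near thermal equilibrium have been controlled on times $N^r$ with $r<1/4$ [9]. For the repulsive model, Brownian corrections to the motion were obtained in [10] by evaluating the mean field along free trajectories.

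Our aim is to prove that the unmagnetized water-bag ages, to find its scaling function, and to determine when that regime ends. The physical ingredients are known. This state carries undamped waves that resonate with its own particles, which makes the kinetic diffusion coefficient diverge [11]. Resonant particles excite waves by spontaneous emission [12]. The scales $N^{1/5}$ for time and $N^{-2/5}$ for amplitude were recently predicted by Yamaguchi and Barré [13], from a phenomenological equation for systems tuned to an instability threshold. What we add is the two-time laws and a control of the full nonlinear $N$-body dynamics on both sides of $N^{1/5}$.

We draw the rotators independently and uniformly from $\mathcal B_0=[0,2\pi)\times[-p_0,p_0]$, so that the energy per particle tends to $U=1/2+p_0^2/6$. We assume $U\ge7/12$, which is the stability threshold [3], and set

$$
\omega^2=p_0^2-\tfrac12=6U-\tfrac72,\qquad D=\frac{\pi}{8p_0\omega^2}\quad(\omega>0).\tag{3}
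$$

At $U=0.69$ one has $\omega=0.8$ and $D\approx0.575$. Denoting by $\langle\cdots\rangle$ the average over initial conditions, we define

$$
K(t_2,t_1)=N\bigl\langle M(t_2)\overline{M(t_1)}\bigr\rangle,\qquad
C(t_2,t_1)=\frac{K(t_2,t_1)}{\sqrt{K(t_2,t_2)K(t_1,t_1)}}.\tag{4}
$$

By rotation symmetry $\langle M\rangle=0$, and by the reflection $(\theta,p)\to(-\theta,-p)$ the function $K$ is real. Thus $C$ is the autocorrelation function of [4], applied to the vector $(M_x,M_y)$.

Throughout, $N$ is large, $\delta>0$ is fixed, and $c$ denotes constants independent of $N$ and of the times. An event is *overwhelmingly likely* if its complement has probability smaller than any power of $1/N$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\xi Y$ is overwhelmingly likely for every $\xi>0$.

To follow the dynamics, we separate the bag from its graininess. Let $\mathcal B_t$ be the image of $\mathcal B_0$ under the flow (2), driven by the actual $M(t)$ of the realization. It contains all the rotators and has area $4\pi p_0$. Let $f_t$ be the uniform probability measure on $\mathcal B_t$, let $\mu_t$ be the empirical measure of the rotators, and put $\nu_t=\mu_t-f_t$. Both measures are carried by the same flow, so for any smooth $\phi(\theta,p)$,

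$$
\frac{d}{dt}\nu_t(\phi)=\nu_t\bigl(p\,\partial_\theta\phi+E\,\partial_p\phi\bigr).\tag{5}
$$

The magnetization splits as $M=F+n$, where $F=f_t(e^{i\theta})$ and $n=\nu_t(e^{i\theta})$.

As usual for a water-bag [14], $f_t$ is described by its edges $p=\pm p_0+u^\pm(\theta,t)$. They satisfy $\partial_tu^\pm+(\pm p_0+u^\pm)\partial_\theta u^\pm=E$. For the coefficients $u_k=(2\pi)^{-1}\int e^{ik\theta}u\,d\theta$ this reads

$$
\dot u_k^\pm=\pm ikp_0u_k^\pm+\frac{ik}2\sum_lu_l^\pm u_{k-l}^\pm+E_k,\tag{6}
$$

where $E_1=\overline{E_{-1}}=-iM/2$ and the other $E_k$ vanish. In particular $u_0^\pm=0$.

Fix $\gamma>0$, a time horizon $S\ge1$ and an amplitude $A\ge N^{-1/2}$, with $AS\le N^{-\gamma}$. Let $\sigma\le S$ be the largest time up to which both edges are smooth graphs with $|u_1^\pm|\le A$. In the proofs, estimates are understood to hold simultaneously for all $t\le\sigma$. Each time we shall conclude by showing that $\sigma=S$ is overwhelmingly likely.

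**Lemma 1.** *For $t\le\sigma$ one has $|u_k^\pm|\le S^{-1}(8eAS)^{|k|}$. If $\sigma<S$, then $\max_\pm|u_1^\pm(\sigma)|=A$.*

*Proof.* Take either edge and let $\zeta(t)=e^{-t/S}/(8AS)>1$. Define

$$
\|u\|=\sum_k|u_k|\zeta^{|k|},\qquad W=\sum_{|k|\ge2}|u_k|\zeta^{|k|},\qquad W_1=\sum_{|k|\ge2}|k||u_k|\zeta^{|k|}.
$$

The modes with $|k|\ge2$ are not forced, so (6) gives

$$
\dot W\le\bigl(\|u\|-1/S\bigr)W_1+2|u_1|\zeta\,\|u\|.
$$

Suppose $|u_1|\le A$ and $\|u\|\le1/S$. Then $2|u_1|\zeta\le1/(4S)$ and $\dot W\le1/(4S^2)$. Since $W(0)=0$, we obtain the stronger bound $\|u\|\le1/(2S)$.

The same differential inequality holds for the Galerkin truncations of (6), together with $|\dot u_1|\le p_0|u_1|+\|u\|^2+1$. Hence a solution with $\|u\|\le1/(2S)$ can always be continued for a short time with $\|u\|\le1/S$. By the method of characteristics, this solution is the transported edge. Both claims follow. ∎

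Now $F=(u_1^+-u_1^-)/(2p_0)$, and we put $G=(u_1^++u_1^-)/2$. By Lemma 1, the quadratic term in (6) for $k=1$ is $O(\rho)$, with $\rho=A^3S$. Therefore

$$
\dot F=iG+O(\rho),\qquad \dot G=i\omega^2F-\tfrac i2\,n+O(\rho),\qquad F(0)=G(0)=0.\tag{7}
$$

The bag is an undamped oscillator driven by $n$. Its response function is $R(t)=\sin(\omega t)/(2\omega)$, which becomes $t/2$ when $\omega=0$.

The difficulty is that the rotators do not remain independent. Transporting static estimates by means of an invariant measure is a familiar idea (see, e.g., [15]), but the water-bag measure is not invariant. We use instead Liouville's theorem, together with the fact that the bag can take only polynomially many shapes at resolution $1/N$. Norms of test functions below refer to the strip $|p|\le p_0+1$.

**Lemma 2.** *There is a deterministic family of at most $N^c$ regions $\Omega$ such that, for $t\le\sigma$, one of them contains $\mathcal B_t$. Each has area $4\pi p_0+O(1/N)$, and its edges lie within $cA$ of $p=\pm p_0$. Let $P_\Omega$ be the law of $N$ independent uniform points in $\Omega$. For any fixed $t$ and any sets $\mathcal A_\Omega$ of configurations,*

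$$
P\bigl(\text{for some }\Omega:\ \mathcal B_t\subset\Omega\text{ and the configuration at time }t\text{ lies in }\mathcal A_\Omega\bigr)\le cN^c\max_\Omega P_\Omega(\mathcal A_\Omega).\tag{8}
$$

*Consequently, for deterministic bounded $\phi$ and $t\le\sigma$,*

$$
\nu_t(\phi)\prec N^{-1/2}\|\phi\|_2+N^{-1}\|\phi\|_\infty.\tag{9}
$$

*Proof.* By Lemma 1, the modes with $|k|>\lceil2/\gamma\rceil$ contribute less than $1/N$ to each edge. Round the remaining coefficients to a grid of spacing $1/N$, and move both edges outward by $c/N$. This gives the family of regions.

By Liouville's theorem, the $N$-body density never exceeds $(4\pi p_0)^{-N}$. On $\Omega^N$ it is thus at most $(|\Omega|/4\pi p_0)^N\le c$ times the density of $P_\Omega$. Summing over $\Omega$ proves (8).

If $\mathcal B_t\subset\Omega$, then $f_t(\phi)$ differs from the mean of $\phi$ over $\Omega$ by at most $c\|\phi\|_\infty/N$. By Bernstein's inequality, the $P_\Omega$-probability that the empirical mean deviates by more than $N^\xi$ times the right side of (9) is at most $2e^{-N^\xi/c}$. Now apply (8). ∎

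All our test functions depend on at most a few parameters, with ranges and Lipschitz constants polynomial in $N$. By (5) and $|M|\le1$, the dependence on time has the same property. A union bound over a fine grid therefore makes (9) simultaneous in time and in the parameters. In every application the first term of (9) dominates. In particular,

$$
n\prec N^{-1/2},\qquad M\prec A.
$$

We can now state the aging law.

**Theorem 1.** *Let $\epsilon>0$, $t\ge0$ and $t_w\ge2$.*

*(a) If $U>7/12$ and $t+t_w\le N^{1/5-\delta}$, then*

$$
C(t+t_w,t_w)=\frac{\cos\omega t}{\sqrt{1+t/t_w}}+O\!\left(\frac{\ln t_w}{t_w}+N^\epsilon\sqrt{\frac{(t+t_w)^5}{N}}\right).\tag{10}
$$

*Moreover $K(t_w,t_w)=Dt_w$, with a relative error of the same order.*

*(b) If $U=7/12$ and $t+t_w\le N^{1/7-\delta}$, then, with $x=t_w/(t+t_w)$,*

$$
C(t+t_w,t_w)=\frac{3x^{1/2}-x^{3/2}}2+O\!\left(\frac1{t_w}+N^\epsilon\sqrt{\frac{(t+t_w)^7}{N}}\right).\tag{11}
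$$

*Moreover $K(t_w,t_w)=\pi t_w^3/(12p_0)$, with a relative error of the same order.*

*Proof.* Let $d=0$ in case (a) and $d=1$ in case (b). Take $S\le N^{1/(5+2d)-\delta}$, and set

$$
\Lambda=N^{-1/2}S^{d+1/2},\qquad A=N^\epsilon\Lambda .
$$

Then $\Lambda S^2\le N^{-5\delta/2}$, and we may assume $\epsilon<\delta/2$. Solving (7), with $*$ the convolution on $[0,t]$, gives

$$
F=R*n+O(A^3S^{2+d}),\qquad G=-i\dot R*n+O(A^3S^2).
$$

Applying (5) to the time-dependent test function $e^{i\theta+ip(s-r)}$ yields the exact identity

$$
n(s)=\nu_0(e^{i\theta+ips})+\int_0^s\nu_r\bigl(E\,e^{i\theta}\,\partial_pe^{ip(s-r)}\bigr)dr.\tag{12}
$$

Define

$$
g_t(p)=e^{ipt}+\int_0^tR(t-s)e^{ips}ds,\qquad M^0(t)=\nu_0(e^{i\theta}g_t).
$$

Then (12) gives

$$
(n+R*n)(t)=M^0(t)+\int_0^t\nu_r\bigl(E\,e^{i\theta}\,\partial_pg_{t-r}\bigr)dr.
$$

By Plancherel's theorem, $\|g_t\|_2\le cS^{d+1/2}$ and $\|\partial_pg_t\|_2\le cS^{d+3/2}$. Also $Ee^{i\theta}=(M-\bar Me^{2i\theta})/2i$, and the random factors $M$ and $\bar M$ come out of $\nu_r$. By (9), the last integral is $O_\prec(\Lambda AS^2)$. Hence

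$$
M-M^0\prec\Lambda AS^2+A^3S^{2+d}\prec N^{3\epsilon}\Lambda^2S^2.\tag{13}
$$

The same estimates apply to $R*n$ and $\dot R*n$ separately, and their leading terms are $O_\prec(\Lambda)$ by (9). Thus $u_1^\pm=G\pm p_0F\prec\Lambda=N^{-\epsilon}A$. By Lemma 1, $\sigma=S$ is overwhelmingly likely.

Since $|M|\le1$ and $|M^0|\le cS^2$, exceptional events do not affect second moments. As $\epsilon$ is arbitrarily small, (13) with $S=t$ gives, for every $\epsilon>0$,

$$
\bigl\langle|M(t)-M^0(t)|^2\bigr\rangle^{1/2}\le N^\epsilon\,\Lambda\,\sqrt{t^{5+2d}/N}.\tag{14}
$$

It remains to treat $M^0$, which is a sum of independent centered terms. Its covariance, normalized as in (4), is exactly

$$
K^0(t_2,t_1)=\frac1{2p_0}\int_{-p_0}^{p_0}g_{t_2}\,\overline{g_{t_1}}\,dp,\qquad t_2\ge t_1\ge2.
$$

In case (a), write $\varphi_t(v)=\int_0^te^{ivs}ds$, so that

$$
g_t=e^{ipt}+\frac{e^{i\omega t}\varphi_t(p-\omega)-e^{-i\omega t}\varphi_t(p+\omega)}{4i\omega}.
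$$

We have $|\varphi_t(v)|\le\min(t,2/|v|)$ and $\int_{\mathbb R}\varphi_{t_2}\overline{\varphi_{t_1}}\,dv=2\pi t_1$. Because $0<\omega<p_0$, both resonances lie inside the integration range. The tails outside that range are $O(1)$, and the cross terms are $O(\ln t_2)$. Therefore

$$
K^0(t_2,t_1)=D\,t_1\cos\omega(t_2-t_1)+O(\ln t_2).\tag{15}
$$

In case (b), the integral in $g_t$ is $O(t/|p|)$, and Plancherel's theorem gives

$$
K^0(t_2,t_1)=\frac{\pi}{4p_0}\Bigl(\frac{t_1^2t_2}2-\frac{t_1^3}6\Bigr)+O\bigl(t_1t_2+t_2^{3/2}\bigr).
$$

In both cases $\langle|M^0(t)|^2\rangle$ is comparable to $\Lambda^2$ for $S=t$. We apply (14) separately at $t_1$ and $t_2$, use the Cauchy–Schwarz inequality, and normalize. This proves (10) and (11). ∎

The envelope in (10) has exactly the form fitted in [4]. It is the $q$-exponential $e_q(-t/2t_w)$ with $q=3$, so that $\beta=1$ and $\lambda=1/2$. Its origin here is elementary: each wave amplitude integrates a noise with a flat spectrum, and so ages like a random walk [16].

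The fluctuation-dissipation relation is also violated. Take $N\to\infty$ first, so that $K=K^0$. A weak external field enters (7) exactly as $n$ does, so the response of $M_x$ is $R$, while its covariance is $K^0/2$. The computation leading to (15) also gives

$$
\partial_{t_1}K^0=D\omega t_1\sin\omega(t_2-t_1)+O(\ln t_2).
$$

At any fixed lag with $R\ne0$, the effective temperature $\partial_{t_1}K^0/(2R)$ therefore behaves as $\pi t_w/(8p_0)$. It grows without bound with the age.

The error term in (10) reaches order one at $t\sim N^{1/5}$. We now show that the dynamics really changes there.

**Theorem 2.** *Let $U>7/12$ and $N^{1/5}\le S\le N^{5/14-\delta}$. Then*

$$
\sup_{t\le S}N|M(t)|^2\prec N^{1/11}S^{6/11}=S\,\Bigl(\frac{N}{S^5}\Bigr)^{1/11}.\tag{16}
$$

*In particular, the law $K(t,t)\simeq Dt$ fails for $N^{1/5+\delta}\le t\le N^{5/14-\delta}$.*

The idea is that a wave can grow only by taking momentum from nearly resonant rotators. In a flat distribution, these have only a fluctuation to give.

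*Proof.* For a small $\epsilon\le\delta/6$, choose a resonance width $\Delta$, a noise level $\eta$, the amplitude $A$ and an error rate $\mathcal E$ as follows:

$$
\Delta=N^{2\epsilon}S^{4/11}N^{-3/11},\qquad \eta=\sqrt{\Delta/N},\qquad A^2=N^{2\epsilon}\Delta\eta,\qquad \mathcal E=A^3\eta/\Delta^4 .
$$

The assumed range of $S$ gives

$$
\Delta^4\le\eta\le N^{-2\epsilon}\Delta^3,\qquad S\mathcal E\le N^{-2\epsilon}A^2,\qquad AS\le N^{-\epsilon}.\tag{17}
$$

It follows that $\Delta^{5/2}\le A\le\Delta^2$, that $\rho\le\eta\le N^{-1/2}\le\eta/\Delta\le N^{-\epsilon}A$, and that

$$
N^{-1/2}\eta,\quad A\Delta\eta,\quad A\eta^2/\Delta^3\ \le\ \mathcal E .\tag{18}
$$

We work in the frame of one wave. With $\kappa=1/(4\omega)$ and $x=(p-\omega)/\Delta$, put

$$
m=e^{-i\omega t}M,\qquad a=\tfrac12e^{-i\omega t}(F+G/\omega),\qquad b=\tfrac12e^{-i\omega t}(F-G/\omega),
$$

$$
n_k[\Phi]=\nu_t\bigl(e^{ik(\theta-\omega t)}\Phi(x)\bigr).
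$$

Then $m=a+b+n_1[1]$, and (7) and (5) become

$$
\dot a=-i\kappa\,n_1[1]+O(\rho),\qquad \dot b=-2i\omega b+i\kappa\,n_1[1]+O(\rho),\tag{19}
$$

$$
\dot n_k[\Phi]=ik\Delta\,n_k[x\Phi]+\frac{m\,n_{k-1}[\Phi']-\bar m\,n_{k+1}[\Phi']}{2i\Delta}.\tag{20}
$$

By (9), $n_k[\Phi]\prec\eta$ for every fixed rational $\Phi$ that has no real poles and vanishes at infinity. We shall use

$$
X=\frac{x}{1+x^4},\qquad H=\frac{1-X'}x=\frac{5x^3+x^7}{(1+x^4)^2},\qquad L=\frac{H'}x,
$$

which are all of this type.

Set $y=n_1[X']$ and $z=n_1[H]/\Delta$, and define the dressed amplitude $\alpha=a+\kappa z$. Thus $y\prec\eta$, $z\prec\eta/\Delta$ and $\alpha\prec A$. Equations (19) and (20) give

$$
\dot\alpha=-i\kappa y+\frac{\kappa\bigl(m\,n_0[H']-\bar m\,n_2[H']\bigr)}{2i\Delta^2}+O(\rho)\prec\eta .
$$

The momentum of the wave and of its resonant layer is

$$
I=\frac{|\alpha|^2}{2\kappa}+\Delta\,n_0[X].
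$$

By (20), the second term has derivative $\operatorname{Im}(m\bar y)$. Hence

$$
\dot I=\operatorname{Im}\bigl[(m-\alpha)\bar y\bigr]+\frac{\operatorname{Im}\bigl(\bar\alpha m\,n_0[H']-\bar\alpha\bar m\,n_2[H']\bigr)}{2\Delta^2}+O_\prec(A\rho).
$$

Substitute $m=\alpha+b+n_1[1]-\kappa z$. The term $|\alpha|^2n_0[H']$ is real and drops out. Using (18), we are left with

$$
\dot I=\operatorname{Im}(bw)-\frac{\operatorname{Im}\bigl(\bar\alpha^2n_2[H']\bigr)}{2\Delta^2}-\kappa\operatorname{Im}(z\bar y)+O_\prec(\mathcal E+A\rho),\tag{21}
$$

where

$$
w=\bar y+\frac{\bar\alpha\,n_0[H']+\alpha\,\overline{n_2[H']}}{2\Delta^2}.
$$

We show that each of the three explicit terms in (21) is a time derivative, up to $O_\prec(\mathcal E)$.

The first term oscillates rapidly. The functions $xX'$ and $xH'$ vanish at infinity, so (20) and (17) give $w\prec\eta$ and $\dot w\prec\Delta\eta$. By (19) and (18),

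$$
bw=\frac i{2\omega}\frac d{dt}(bw)+O_\prec(\mathcal E).
$$

For the second term, (20) gives $\dot n_2[L]=2i\Delta\,n_2[H']+O_\prec(A\eta/\Delta)$. Since $\dot\alpha\prec\eta$,

$$
\frac{\bar\alpha^2n_2[H']}{\Delta^2}=\frac1{2i\Delta^3}\frac d{dt}\bigl(\bar\alpha^2n_2[L]\bigr)+O_\prec(\mathcal E).
$$

For the third term, let $e_j=x^j/(1+x^4)^2$. An antisymmetric polynomial in $x$ and $\tilde x$ is divisible by $x-\tilde x$. Hence there are real constants $c_{jk}$ such that

$$
H(x)X'(\tilde x)-X'(x)H(\tilde x)=(x-\tilde x)\sum_{j,k=0}^6c_{jk}\,e_j(x)e_k(\tilde x).
$$

Put $Q=\sum c_{jk}\,n_1[e_j]\,\overline{n_1[e_k]}$, so that $Q\prec\eta^2$. Equation (20) gives $\dot Q=-2\Delta^2\operatorname{Im}(z\bar y)+O_\prec(A\eta^2/\Delta)$. That is,

$$
\operatorname{Im}(z\bar y)=-\frac{\dot Q}{2\Delta^2}+O_\prec(\mathcal E).
$$

We now integrate (21), noting that $\alpha(0)=\kappa z(0)$. By (17),

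$$
|\alpha|^2\prec\Delta\eta+A\eta+\frac{A^2\eta}{\Delta^3}+\frac{\eta^2}{\Delta^2}+S\mathcal E+A^4S^2\prec N^{-2\epsilon}A^2 .
$$

Thus $a=\alpha-\kappa z\prec N^{-\epsilon}A$. The reflection $(\theta,p)\to(-\theta,-p)$ preserves both the initial law and $\sigma$, and it exchanges $|a|$ with $|b|$. So $b$, and hence $u_1^\pm$, obey the same bound.

By Lemma 1, $\sigma=S$ is overwhelmingly likely. Finally,

$$
N|M|^2\prec N\Delta\eta=N^{3\epsilon}N^{1/11}S^{6/11},
$$

and $\epsilon$ is arbitrarily small. ∎

Theorem 2 also shows that all this happens inside the quasistationary regime. By (2), every momentum changes by at most $S\sup|M|\prec S^{14/11}N^{-5/11}$, which tends to zero. The water-bag therefore survives up to $N^{5/14-\delta}$, with kinetic temperature $2U-1$. At $U=0.69$ this is the plateau value $0.38$ seen in simulations [5]. The momentum autocorrelation studied in [5] stays at $1-o(1)$ throughout this period, so it cannot reveal the aging proved here.

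The crossover is also visible in the two-time function. To remove the oscillation, take a lag $t$ that is a multiple of $2\pi/\omega$. We average over the $J$ consecutive intervals with endpoints $t_j=t_w+jt$, defining

$$
\bar K=\frac1{2J}\sum_{j=0}^{J-1}\bigl[K(t_j,t_j)+K(t_{j+1},t_{j+1})\bigr],\qquad \bar C=\frac1{J\bar K}\sum_{j=0}^{J-1}K(t_{j+1},t_j).
$$

**Theorem 3.** *Let $U>7/12$, $t_w\le N^{5/14-\delta}$, $t\ge N^\delta$, $J\ge N^\delta$ and $Jt\le N^{1/6}$. Then*

$$
1-\bar C=\frac{t}{2\tau}\,[1+o(1)],\qquad \tau=\bar K/D.\tag{22}
$$

*The relaxation time $\tau$ satisfies*

$$
\tau=t_w[1+o(1)]\quad\text{if } Jt\ll t_w\le N^{1/5-\delta},\qquad\quad \tau\le N^{1/11+o(1)}\,t_w^{6/11}\quad\text{if } t_w\ge N^{1/5}.\tag{23}
$$

*Proof.* Equation (23) follows from Theorems 1 and 2. Equation (22) is equivalent to

$$
\frac NJ\sum_j\bigl\langle|M(t_{j+1})-M(t_j)|^2\bigr\rangle=Dt\,[1+o(1)].\tag{24}
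$$

We use the parameters of the preceding proof with $S=N^{5/14-\delta/2}$ and $\epsilon$ small. Then $A\le N^{-5/14}$, and $\sigma=S$ is overwhelmingly likely.

Free solutions of (7) have period $2\pi/\omega$, so they cancel in each increment. We restart (12) at time $t_w$ and estimate as in (13). This gives

$$
M(t_{j+1})-M(t_j)=\nu_{t_w}(\phi_j)+O_\prec\Bigl(A(Jt)^2\sqrt{t/N}+t\rho+N^{-1/2}\Bigr),
$$

where

$$
\phi_j=e^{i\theta}\int_{jt}^{(j+1)t}R\bigl((j+1)t-s\bigr)e^{ips}ds.
$$

Since $A(Jt)^2\le N^{-1/42}$, the error is smaller than $\sqrt{t/N}$ by a power of $N$.

Fix a region $\Omega$ from Lemma 2. Under $P_\Omega$, let $Y_i\in\mathbb C^J$ be $N^{-1/2}$ times the centered vector of the values of the $\phi_j$ at rotator $i$. Put $Z=|\sum_iY_i|$. Talagrand's inequality for sums of independent centered vectors [17] states that

$$
P_\Omega\bigl(|Z-\langle Z\rangle_\Omega|>h\bigr)\le c\exp\Bigl[-\frac{h^2}{c\,(V+B\langle Z\rangle_\Omega+Bh)}\Bigr].
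$$

Here $B$ bounds $|Y_i|$, and $V$ is the largest variance of $\sum_iY_i$ in a unit direction.

In our case $B\le ct\sqrt{J/N}$. The time intervals defining the $\phi_j$ are disjoint, so Plancherel's theorem gives $V\le ct$. The mean of $\phi_j$ over $\Omega$ is $O(1)$, because only the neighborhoods of the edges contribute. The computation of (15) then gives

$$
\langle Z^2\rangle_\Omega=J\,[Dt+O(\ln t)].
$$

In particular $B\langle Z\rangle_\Omega\le ct$. Integrating the tail bound shows that $Z$ has variance at most $ct$. Taking $h=J^{1/4}t^{1/2}$, we find $Z^2=JDt\,[1+o(1)]$ except with probability $ce^{-\sqrt J/c}$, uniformly in $\Omega$.

By (8), the same holds for the true configuration at time $t_w$. Centering with $f_{t_w}$ instead of $\Omega$ changes each $\nu_{t_w}(\phi_j)$ only by $O(t/N)$. Exceptional events are negligible because $|M|\le1$, and (24) follows. ∎

Thus the relaxation time is proportional to the age only until $N^{1/5}$. If the later decay obeys a law $f\bigl(t/(N^{(1-\beta)/5}t_w^\beta)\bigr)$, with $f(0)=1$ and a finite nonzero initial slope, then necessarily $\beta\le6/11$. The system passes from full aging to sub-aging, in the sense of the initial decay.

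This behavior contrasts with that of smooth, strictly stable homogeneous states, whose Gaussian Vlasov fluctuations become stationary at long times [18]. Quasistationarity alone therefore does not produce aging of the magnetization. In the water-bag, the waves lie on a flat part of the momentum distribution. There the rotators emit, but they exert no Landau damping. This holds for all $U>7/12$ without any tuning, although the effect is weak at high energy: $D\approx0.003$ at $U=5$.

The mechanism is distinct from coarsening and from trapping in a rough energy landscape, the two scenarios discussed in [4]. Theorems 1 and 2 show that the diffusive growth ends at the scales $N^{1/5}$ and $N^{-2/5}$ proposed in [13] for a threshold. The water-bag's own threshold, $U=7/12$, is different. There Theorem 1(b) shows that the root-mean-square magnetization reaches $N^{-2/7-o(1)}$.

Some limitations should be stated. Our results concern the magnetization and the unmagnetized water-bag. The simulations of [4] concern the full phase-space vector, aligned initial angles and much longer times. We neither confirm nor refute the exponents measured there. Beyond $N^{1/5}$ we control the initial decay of the correlations but not the whole scaling function. The exponents $6/11$ and $5/14$ are bounds, and we do not claim that they are optimal.

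In summary, we have proved that an isolated system of coupled rotators, without disorder or frustration, ages in its water-bag quasistationary state. We have obtained the scaling function exactly at every stable energy. For $U>7/12$ we have also shown that full aging ends on the time scale $N^{1/5}$, well before the quasistationary state does.

---

[1] J.-P. Bouchaud, L. F. Cugliandolo, J. Kurchan and M. Mézard, in *Spin Glasses and Random Fields*, edited by A. P. Young (World Scientific, Singapore, 1998).

[2] M. Antoni and S. Ruffo, Phys. Rev. E **52**, 2361 (1995).

[3] Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois and S. Ruffo, Physica A **337**, 36 (2004).

[4] M. A. Montemurro, F. A. Tamarit and C. Anteneodo, Phys. Rev. E **67**, 031106 (2003); cond-mat/0205355.

[5] A. Pluchino, V. Latora and A. Rapisarda, Physica D **193**, 315 (2004); cond-mat/0303081.

[6] A. Pluchino, V. Latora and A. Rapisarda, *Glassy dynamics in the HMF model*, cond-mat/0312425.

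[7] W. Braun and K. Hepp, Commun. Math. Phys. **56**, 101 (1977).

[8] E. Caglioti and F. Rousset, J. Stat. Phys. **129**, 241 (2007).

[9] M. Duerinckx and L. Saint-Raymond, Probab. Math. Phys. **2**, 27 (2021).

[10] B. V. Ribeiro, M. A. Amato and Y. Elskens, arXiv:1605.05624.

[11] P.-H. Chavanis, J. Vatteville and F. Bouchet, Eur. Phys. J. B **46**, 61 (2005); P.-H. Chavanis, arXiv:1303.1004.

[12] D. F. Escande, D. Bénisti, Y. Elskens, D. Zarzoso and F. Doveil, Rev. Mod. Plasma Phys. **2**, 9 (2018); C. Hamilton and T. Heinemann, arXiv:2011.14812.

[13] Y. Y. Yamaguchi and J. Barré, arXiv:2603.17738.

[14] D. C. DePackh, J. Electron. Control **13**, 417 (1962).

[15] J. Barré, M. Hauray and P.-E. Jabin, J. Stat. Mech. (2010) P07005.

[16] L. F. Cugliandolo, J. Kurchan and G. Parisi, J. Phys. I France **4**, 1641 (1994).

[17] M. Talagrand, Invent. Math. **126**, 505 (1996); P. Massart, Ann. Probab. **28**, 863 (2000).

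[18] C. Lancellotti, J. Stat. Phys. **163**, 868 (2016).
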